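# Nominal Sets Are Monadic Over Supported Sets – A Direct Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wißmann showed that nominal $M$-sets are monadic over supported sets whenever the monoid $M$ is fungible and admits least supports. His proof constructs free nominal sets and then verifies Beck's condition on split coequalizers. We give a shorter, elementary proof of the same theorem, for the same monad. An algebra for this monad is a monoid action together with a support map satisfying two conditions, and one application of fungibility shows that these conditions characterize least supports. No monadicity criterion is needed, and the free nominal sets and their least supports are obtained as corollaries.

## 1 Introduction

Nominal sets describe data that contains finitely many names by specifying how the data reacts to renaming. Gabbay and Pitts [3] used them to model syntax with binders, where the renamings are permutations. Other choices of renamings lead to nominal renaming sets [2] and to the data symmetries of nominal automata theory [1]. All of these are categories $\mathsf{Nom}(M)$ of finitely supported actions of a monoid $M$ of maps on a set $A$ of atoms.

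Whether such a category is algebraic depends on the base category. Kurz, Petrişan, and Velebil [4] consider nominal sets over families indexed by finite sets of names. There, the algebras of the induced monad form a presheaf category that is strictly larger than the category of nominal sets. A different base is the category $\mathsf{Supp}(A)$ of *supported sets*, in which every element is labelled by a finite set of atoms. For the equality symmetry, free nominal sets over supported sets appear in work of Milius and Urbat [7, App. B.6]. More recently, Lenke, Milius, and Urbat [5] described supported sets as intersection-preserving presheaves.

The systematic study of $\mathsf{Supp}(A)$ is due to Wißmann [9]. His main theorem states that $\mathsf{Nom}(M)$ is the Eilenberg-Moore category of an explicit monad $M\bullet(-)$ on $\mathsf{Supp}(A)$, for every fungible $M$ admitting least supports. To our knowledge, his proof is the only one in the literature. It establishes the universal property of the free nominal sets, computes their least supports, and then applies Beck's theorem. The last step requires transporting an action along a split coequalizer, computing least supports once more, and verifying a second universal property.

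We prove the theorem by reading off the algebras instead. The monad $M\bullet(-)$ is a quotient of the monad $M\times(-)$, whose algebras are the $M$-sets. Hence an algebra on a supported set $(X,\mathsf s)$ is an $M$-action, subject only to the requirement that the structure map is well defined and is a morphism. This says that

$$\mathsf s(x)\text{ supports }x\qquad\text{and}\qquad \mathsf s(m\cdot x)\subseteq m[\mathsf s(x)].$$

For fungible $M$, these two conditions hold precisely when $\mathsf s$ is the least support map, and the theorem follows.

The monad is Wißmann's. So is the choice of the renaming in Lemma 4.4, which occurs inside his verification of Beck's condition. Our contribution is the observation that this step needs only the two conditions above, and that it therefore applies directly to an arbitrary algebra.

**Structure of the paper.** We fix the nominal terminology in Section 2 and define the monad on supported sets in Section 3. Section 4 proves monadicity, and Section 5 examines the two hypotheses. The proof of the main theorem is contained entirely in the main text and relies on no cited result. The appendix covers the examples and Section 5.

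## 2 Preliminaries on Nominal Sets

**Notation 2.1.** We fix a set $A$ of *atoms* and a submonoid $M\le A^A$ of the maps $A\to A$ under composition, which is written $\cdot$. The set of finite subsets of $A$ is $\mathcal P_{\mathsf f}(A)$. For $S\subseteq A$ and $m,m'\in M$, we write $m[S]$ for the image of $S$, and $m\approx_S m'$ if $m$ and $m'$ agree on $S$.

An *$M$-set* is a set $X$ with an *action* $M\times X\to X$, that is, a map satisfying $\mathsf{id}\cdot x=x$ and $(\ell\cdot m)\cdot x=\ell\cdot(m\cdot x)$. A map $f$ between $M$-sets is *equivariant* if $f(m\cdot x)=m\cdot f(x)$ for all $m$ and $x$.

**Definition 2.2** ([1, 2])**.** A set $S\subseteq A$ *supports* an element $x$ of an $M$-set if $m\approx_S m'$ implies $m\cdot x=m'\cdot x$. The $M$-sets in which every element has a finite support are called *nominal*. With equivariant maps, they form the category $\mathsf{Nom}(M)$. The monoid $M$ *admits least supports* if every element $x$ of every nominal $M$-set has a least finite support, denoted $\mathsf{supp}(x)$.

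We need two standard facts (cf. [2, 8]).

**Lemma 2.3.** *Let $S$ support $x$. Then*

1. *$S$ supports $f(x)$ for every equivariant map $f$, and*
2. *$m[S]$ supports $m\cdot x$ for every $m\in M$.*

*Proof.* 1. If $m\approx_S m'$, then $m\cdot f(x)=f(m\cdot x)=f(m'\cdot x)=m'\cdot f(x)$.

2\. If $\ell\approx_{m[S]}\ell'$, then $\ell\cdot m\approx_S\ell'\cdot m$, and so $\ell\cdot(m\cdot x)=\ell'\cdot(m\cdot x)$. ∎

For a monad $(T,\eta,\mu)$ on a category $\mathcal C$, the *Eilenberg-Moore category* $\mathsf{EM}(T)$ consists of the *algebras*, which are morphisms $\alpha\colon TX\to X$ with $\alpha\cdot\eta_X=\mathsf{id}_X$ and $\alpha\cdot\mu_X=\alpha\cdot T\alpha$. A *homomorphism* $(X,\alpha)\to(Y,\beta)$ is a morphism $f\colon X\to Y$ with $f\cdot\alpha=\beta\cdot Tf$. A functor $U\colon\mathcal D\to\mathcal C$ is *monadic* if, for some monad $T$, there is an isomorphism of categories $\mathcal D\cong\mathsf{EM}(T)$ under which $U$ becomes the forgetful functor.

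## 3 Supported Sets

**Definition 3.1** ([7, 9])**.** A *supported set* is a set $X$ with a map $\mathsf s\colon X\to\mathcal P_{\mathsf f}(A)$. A map $f\colon X\to Y$ between supported sets is *supported* if $\mathsf s(f(x))\subseteq\mathsf s(x)$ for all $x\in X$. This defines the category $\mathsf{Supp}(A)$.

If $M$ admits least supports, then by Lemma 2.3(1) we have a functor

$$U\colon\mathsf{Nom}(M)\to\mathsf{Supp}(A),\qquad U(X,\cdot)=(X,\mathsf{supp}),\qquad Uf=f.$$

The elements of a supported set cannot be renamed. The monad adds formal renamings, remembering of each renaming only what it does to the atoms of the element.

**Definition 3.2** ([9])**.** For a supported set $X$, let $TX=M\bullet X$ be the quotient of $M\times X$ that identifies $(m,x)$ with $(m',x)$ whenever $m\approx_{\mathsf s(x)}m'$. We write $m\bullet x$ for the class of $(m,x)$ and make $TX$ a supported set by

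$$\mathsf s(m\bullet x)=m[\mathsf s(x)].$$

In the notation of [9], this is $\coprod_{x\in X}M/\mathsf s(x)$, and $m\bullet x$ is the element $([m]_{\mathsf s(x)},x)$.

**Proposition 3.3.** *For every $M\le A^A$, we obtain a monad $T$ on $\mathsf{Supp}(A)$ by*

$$Tf(m\bullet x)=m\bullet f(x),\qquad \eta_X(x)=\mathsf{id}\bullet x,\qquad \mu_X(\ell\bullet(m\bullet x))=(\ell\cdot m)\bullet x.$$

*Proof.* The three maps are well defined and supported:

- For $Tf$, both properties follow from $\mathsf s(f(x))\subseteq\mathsf s(x)$.
- For $\eta_X$, we have $\mathsf s(\mathsf{id}\bullet x)=\mathsf s(x)$.
- For $\mu_X$, if $m\approx_{\mathsf s(x)}m'$ and $\ell\approx_{m[\mathsf s(x)]}\ell'$, then $\ell\cdot m\approx_{\mathsf s(x)}\ell'\cdot m'$. Moreover, $\mathsf s$ sends both $\ell\bullet(m\bullet x)$ and $(\ell\cdot m)\bullet x$ to $\ell[m[\mathsf s(x)]]$.

The formulas are those of the monad $M\times(-)$ on sets. So functoriality and naturality already hold on representatives, where the monad laws are the monoid laws of $M$. ∎

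## 4 Monadicity of Nominal $M$-Sets

The algebras for $M\times(-)$ are the $M$-sets [6, Sec. VI.2]. Passing to $T$ adds one condition for the quotient and one for the supports.

**Definition 4.1.** An action of $M$ on $X$ and a map $\mathsf s\colon X\to\mathcal P_{\mathsf f}(A)$ are *compatible* if, for all $x\in X$ and $m,m'\in M$:

- **(C1)** $m\approx_{\mathsf s(x)}m'$ implies $m\cdot x=m'\cdot x$, that is, $\mathsf s(x)$ supports $x$;
- **(C2)** $\mathsf s(m\cdot x)\subseteq m[\mathsf s(x)]$.

**Lemma 4.2.** *The equation $\alpha(m\bullet x)=m\cdot x$ defines a bijection between the $T$-algebra structures $\alpha$ on a supported set $(X,\mathsf s)$ and the actions on $X$ compatible with $\mathsf s$. A supported map between algebras is a homomorphism iff it is equivariant.*

*Proof.* A map $M\times X\to X$ factors through the quotient $TX$ iff it satisfies (C1), and the resulting map $\alpha$ is supported iff (C2) holds. Evaluated at $x$ and at $\ell\bullet(m\bullet x)$, respectively, the two algebra laws read

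$$\mathsf{id}\cdot x=x\qquad\text{and}\qquad(\ell\cdot m)\cdot x=\ell\cdot(m\cdot x).$$

Evaluated at $m\bullet x$, the equation $f\cdot\alpha=\beta\cdot Tf$ reads $f(m\cdot x)=m\cdot f(x)$. ∎

It remains to see that the action determines $\mathsf s$. This is the only step that uses the following property of $M$.

**Definition 4.3** ([1, 9])**.** The monoid $M$ is *fungible* if for every finite $R\subseteq A$ and every atom $a\notin R$, some $\ell\in M$ fixes $R$ pointwise and moves $a$.

**Lemma 4.4.** *Let $M$ be fungible and let $X$ be an $M$-set. A map $\mathsf s\colon X\to\mathcal P_{\mathsf f}(A)$ is compatible with the action iff $\mathsf s(x)$ is the least finite support of $x$ for every $x\in X$.*

*Proof.* Least finite supports satisfy (C1) by definition and (C2) by Lemma 2.3(2).

Conversely, let $\mathsf s$ be compatible. By (C1), $\mathsf s(x)$ is a finite support of $x$. Given any finite support $S$ of $x$ and any atom $a\notin S$, we show that $a\notin\mathsf s(x)$. Choose $\ell\in M$ that fixes $(S\cup\mathsf s(x))\setminus\{a\}$ pointwise and moves $a$. Then $\ell\cdot x=x$, because $\ell\approx_S\mathsf{id}$. Moreover, $\ell$ sends no atom of $\mathsf s(x)$ to $a$, because it moves $a$ and fixes the others. With (C2), we conclude

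$$a\notin\ell[\mathsf s(x)]\supseteq\mathsf s(\ell\cdot x)=\mathsf s(x).\qquad∎$$

**Theorem 4.5** (Wißmann [9])**.** *If $M\le A^A$ is fungible and admits least supports, then $U\colon\mathsf{Nom}(M)\to\mathsf{Supp}(A)$ is monadic, and it identifies $\mathsf{Nom}(M)$ with $\mathsf{EM}(M\bullet(-))$.*

*Proof.* By Lemmas 4.2 and 4.4, a $T$-algebra is the same as an $M$-set together with a map $\mathsf s$ that sends each element to its least finite support. Such an $M$-set is nominal. Conversely, since $M$ admits least supports, every nominal $M$-set has exactly one such map, namely $\mathsf{supp}$.

By Lemma 4.2, the homomorphisms are the maps that are both equivariant and supported. By Lemma 2.3(1), these are all equivariant maps. Hence

$$X\mapsto(UX,\ m\bullet x\mapsto m\cdot x),\qquad f\mapsto f$$

is an isomorphism $\mathsf{Nom}(M)\cong\mathsf{EM}(T)$, and its composite with the forgetful functor is $U$. ∎

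This completes the proof of the theorem. The description of free nominal sets, which precedes monadicity in [9], is now a consequence.

**Corollary 4.6.** *Under the hypotheses of Theorem 4.5, $U$ has a left adjoint $F$ with unit $\eta$, given by $FX=M\bullet X$ with*

$$\ell\cdot(m\bullet x)=(\ell\cdot m)\bullet x\qquad\text{and}\qquad\mathsf{supp}(m\bullet x)=m[\mathsf s(x)].$$

*The monad induced by $F\dashv U$ is $(T,\eta,\mu)$.*

*Proof.* For every monad, $X\mapsto(TX,\mu_X)$ is left adjoint to the forgetful functor of $\mathsf{EM}(T)$, with unit $\eta$, and this adjunction induces the given monad [6, Sec. VI.2]. Lemma 4.2 turns $\mu_X$ into the stated action, and Lemma 4.4 gives its least supports. ∎

This is the adjunction of [9]. So our monad agrees with the one there, including its unit and multiplication.

**Example 4.7.** Let $\mathbb A$ be a countably infinite set. The following monoids admit least supports, by the cited works, and are fungible. So Theorem 4.5 applies to each of them. In each case, $M\bullet X$ consists of the pairs $(\pi,x)$ with $x\in X$ and $\pi\colon\mathsf s(x)\to A$ of the stated kind.

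| Category | $M$ | $\pi$ |
|---|---|---|
| nominal sets [8] | permutations of $\mathbb A$ moving finitely many atoms | injective |
| nominal renaming sets [2] | maps $\mathbb A\to\mathbb A$ moving finitely many atoms | arbitrary |
| ordered nominal sets [1] | monotone bijections of $\mathbb Q$ | strictly monotone |

**Remark 4.8** (The equality symmetry)**.** For ordinary nominal sets, Lemma 4.4 amounts to familiar facts (see [8, Ch. 2]). There, (C2) says that $\mathsf s$ is equivariant, and every finite set of atoms is its own least support. Thus $\mathsf s(x)=\mathsf{supp}(\mathsf s(x))\subseteq\mathsf{supp}(x)$. The proof of Lemma 4.4 reaches the same conclusion without inverses, and without assuming that least supports exist.

## 5 The Role of the Two Hypotheses

For every $M$, Lemma 4.2 yields a functor $W\colon\mathsf{EM}(T)\to\mathsf{Nom}(M)$ that retains only the action of an algebra. The resulting $M$-set is nominal by (C1). In the proof of Theorem 4.5, fungibility makes $W$ a full embedding, and least supports make it surjective. This gives a description of the algebras when least supports may fail to exist, and a converse for groups.

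**Proposition 5.1.**

1. *If $M$ is fungible, then $W$ is an isomorphism onto the full subcategory of those $M$-sets in which every element has a least finite support.*
2. *If $M$ is a group, then $W$ is an isomorphism iff $M$ is fungible and admits least supports.*

## 6 Conclusions and Future Work

The monadicity of nominal $M$-sets over supported sets reduces to a characterization of least supports. For fungible $M$, they are the only assignment of finite supports that satisfies $\mathsf s(m\cdot x)\subseteq m[\mathsf s(x)]$, and this inclusion is exactly what makes an algebra structure a morphism of supported sets.

For groups, both hypotheses are necessary for $W$ to be an isomorphism. Our argument for the necessity of fungibility uses inverses, and we leave open whether a weaker condition suffices for general monoids.

## A Omitted Proofs and Further Details

### Details for Example 4.7

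For fungibility, let $R$ be finite and $a\notin R$. In the first two cases, take the transposition of $a$ with an atom outside $R\cup\{a\}$. In the third case, choose rationals $p<a<b<q$ with $[p,q]\cap R=\emptyset$. Let $\ell$ be the identity outside $[p,q]$, and let it map $[p,a]$ and $[a,q]$ onto $[p,b]$ and $[b,q]$ by increasing affine maps. Then $\ell$ is a monotone bijection of $\mathbb Q$ that fixes $R$ pointwise and moves $a$.

By Definition 3.2, the map $m\bullet x\mapsto(m|_{\mathsf s(x)},x)$ is injective, and $m|_{\mathsf s(x)}$ is of the stated kind. Conversely, every $\pi$ of that kind extends to an element of $M$:

- An injection extends to a permutation of the finite set $\mathsf s(x)\cup\pi[\mathsf s(x)]$, and then by the identity.
- An arbitrary map extends by the identity.
- A strictly monotone map extends by linear interpolation, with translations on the two unbounded intervals. If $\mathsf s(x)$ is empty, take the identity. ∎

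### Proof of Proposition 5.1

1\. By Lemmas 4.2 and 4.4, $W$ is a bijection from the algebras to the stated $M$-sets. It is faithful because it does not change underlying maps. If $f$ is an equivariant map between two algebras, then $\mathsf s(x)$ supports $f(x)$ by Lemma 2.3(1). Since $\mathsf s(f(x))$ is the least finite support of $f(x)$, the map $f$ is supported, and so it is a homomorphism by Lemma 4.2. Thus $W$ is full.

2\. Sufficiency is Theorem 4.5. For necessity, let $W$ be an isomorphism and suppose that $M$ is not fungible. Then there are a finite $R$ and an atom $a\notin R$ such that every element of $M$ fixing $R$ pointwise also fixes $a$. If $m\approx_R m'$, then $m^{-1}\cdot m'$ fixes $R$ pointwise, so $m(a)=m'(a)$. Hence the relations $\approx_R$ and $\approx_{R\cup\{a\}}$ coincide.

Let $X$ and $Y$ be the singleton $\{x\}$ with $\mathsf s(x)=R$ and $\mathsf s(x)=R\cup\{a\}$, respectively. The free algebras $(TX,\mu_X)$ and $(TY,\mu_Y)$ then have the same underlying $M$-set. They are nevertheless distinct, since $\mathsf s(\mathsf{id}\bullet x)$ is $R$ in the first and $R\cup\{a\}$ in the second. This contradicts the injectivity of $W$ on objects, so $M$ is fungible. Since $W$ is surjective on objects, item 1 shows that $M$ admits least supports. ∎
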